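\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{ob}[satz]{Observation}
\newtheorem{cor}[satz]{Corollary}
\newtheorem{res}[satz]{R\'esum\'e}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\inl}{\operatorname{in}}
\newcommand{\outl}{\operatorname{out}}

\begin{document}
\begin{center}
{\LARGE\bf Period Six and its Breakdown in\\[2mm] Structurally Dynamic Cellular Networks}

\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nowotny and Requardt found numerically that their cellular networks of type I
nearly always end in a cycle of period six, and left the reason open. We prove
that without hysteresis every orbit, on every finite graph and for every
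threshold, reaches period six or a fixed point after polynomially many steps.
For arbitrary hysteresis we prove a sharp inequality limiting the violations of
this law. We then show that on complete graphs any fixed ratio greater than one
between the two thresholds permits universal computation. Every multiple of six
becomes a cycle length, cycles can be superpolynomially long, and prediction
passes from polynomial time to PSPACE-complete. We also exhibit cycles of length
seven, and superpolynomial cycles for networks of type II.
\end{abstract}

\section{Introduction}
A recurring theme of Kauffman's book \cite{Kauffman} is that a network with an
enormous phase space may confine itself to a very short cycle. A striking
instance was found by Nowotny and Requardt \cite{NR} in a model of discrete
space-time, in which charges move along bonds and the bonds are switched by the
charges. Their networks of \textit{type I}, started at random on a complete
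graph, almost invariably ended in a cycle of length $6$. The rare exceptions
were multiples of $6$, the largest being $36$. Their networks of
\textit{type II} had much longer cycles. No explanation was given, and the
review \cite{RR} lists the question as still open. We know of no later solution.

Short periods are well understood in some neighboring models. Symmetric
threshold automata have period one or two \cite{GO}, as can be seen from an
energy function \cite{GFP}. The method extends to maps built from convex
functions \cite{PPT} and to automata with a symmetric memory \cite{Cosnard}, and
the conclusion survives hysteresis at the sites \cite{Kuhlman}. The work closest
to ours is that of Long and Narayanan \cite{LN}, who proved period one or two
for the diffusion game of \cite{Duffy}. We borrow from these papers the strategy
of looking for a bilinear potential.

Two further ideas have a history. Pairing an odd monotone feedback with a
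time-shifted copy of its input is the basis of the multipliers of Zames and Falb
\cite{ZF}. Antiperiodic solutions of scalar delay equations with odd feedback go
back to Kaplan and Yorke \cite{KY} (see \cite{Lopez} for a converse). In the
networks of \cite{NR} it turns out that this pairing, with a shift of three
steps, is a total time difference. This is the origin of the number six.

In the following sections we first compare the networks with the diffusion game.
We then prove the period-six law (Theorem \ref{six}) and determine what remains
of it under hysteresis (Theorem \ref{balance}). Finally we show that hysteresis
allows the complete graph to simulate arbitrary circuits (Theorem \ref{univ}).

\section{A Comparison of Diffusion and the Dynamic Cellular Networks}
\subsection{Diffusion}
Let $G=(V,E)$ be a finite graph with $n$ sites, each carrying a charge
$s_i(t)\in\Z$. We give each bond a reference orientation and put
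$x_e=x_{ik}=s_i-s_k$ for $e=(i,k)$. For $\lambda>0$ let
$\sigma_\lambda(x)=\sign(x)$ if $|x|\ge\lambda$, and $\sigma_\lambda(x)=0$
otherwise. Consider the law
\begin{equation}\label{delay}
s_i(t+1)=s_i(t)-\sum_{k\sim i}\sigma_\lambda\big(x_{ik}(t-d)\big).
\end{equation}
For $d=0$, $\lambda=1$ this is the diffusion game, and the proof in \cite{LN}
rests on the decrease of $\sum_i s_i(t)s_i(t+1)$. A network of type I without
hysteresis is the case $d=1$. The delay arises because a bond reads the charges
in one step and transports charge in the next.

\subsection{The Dynamic Cellular Networks}
A \textit{state} consists of the charges and of bond variables
$J_{ik}=-J_{ki}\in\{-1,0,1\}$. A bond is \textit{on} if $J_{ik}\neq0$. There are
two thresholds $\lambda_1\le\lambda_2$. For type I nothing changes if each
$\lambda_j$ is replaced by $\max(1,\lceil\lambda_j\rceil)$, so we take them to be
positive integers. We call $h=\lambda_2-\lambda_1$ the \textit{hysteresis}. Put
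$u_e(t)=J_e(t+1)$, and let $g_i(t)=\sum_k u_{ik}(t)$ be the \textit{outflow} of
site $i$. The type I law of \cite{NR} then consists of a site law and a bond law,
\begin{align}
s(t+2)&=s(t+1)-g(t),\label{site}\\
u_e(t)&=\sigma_\theta\big(x_e(t)\big),\qquad
\theta=\lambda_2-h\,|u_e(t-1)|.\label{bond}
\end{align}
Type II has the same site law. Its bonds take the value $\sign x_e(t)$ if
$0<|x_e(t)|<\lambda_1+h|u_e(t-1)|$, keep their previous value if $x_e(t)=0$, and
are off otherwise. Except in Section \ref{sec:II} we deal with type I.

We use the Euclidean scalar product and put $\delta^2=\sum_i\deg(i)^2$. Then
$\|g(t)\|\le\delta$, and summation by parts gives
\begin{equation}\label{parts}
\langle g(t),s(t')\rangle=\sum_e u_e(t)\,x_e(t').
\end{equation}
The total charge is conserved and only differences enter the bond law. In
estimates we therefore subtract the mean charge from $s$.

The following fact is asserted in \cite{NR}. We supply a proof.
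\begin{ob}[Boundedness]
For all $\lambda_1\le\lambda_2$, every orbit is eventually periodic.
\end{ob}
\begin{proof}
We may assume that $G$ is connected. Since $u_ex_e\ge|x_e|-\lambda_2$ and
$\sum_e|x_e|\ge\max s-\min s\ge\|s\|/\sqrt n$, equations (\ref{site}) and
(\ref{parts}) give
\[
\|s(t+2)\|^2\le\|s(t+1)\|^2-2\|s(t)\|/\sqrt n+2\lambda_2|E|+3\delta^2 .
\]
The norm thus decreases whenever it is large, and it changes by at most $\delta$
per step. Only finitely many states are visited.
\end{proof}

\begin{defi}
A pair $(e,t)$ is a {\em defect} if $u_e(t)\neq-u_e(t-3)$.
\end{defi}
\begin{ob}\label{free}
A cycle without defects has length $6$ or is a fixed point with all bonds off.
On such a cycle $s(t)+s(t+3)$ is constant.
\end{ob}
\begin{proof}
We have $g(t+3)=-g(t)$, so $s(t)+s(t+3)$ is constant by (\ref{site}) and the
length divides $6$. If it divides $3$, then $u=-u=0$ and $s$ is constant. If it
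divides $2$, then $g(1)=-g(0)$ and $s(0)-s(1)=-g(0)$. Hence
$\sum_{t=0,1}\sum_e u_e(t)x_e(t)=-\|g(0)\|^2$. Every term with $u_e(t)\ne0$ is
positive, so again $u=0$.
\end{proof}

\section{Analytical Studies}
Two observations underlie the analysis. The first uses only the site law.
\begin{ob}[Telescoping]\label{tele}
Let
\[
Q(t)=\langle s(t),s(t+1)\rangle+\langle s(t+1),s(t+2)\rangle
-\langle s(t),s(t+2)\rangle .
\]
Then
\begin{equation}\label{teleq}
\sum_e u_e(t)\big(x_e(t)+x_e(t+3)\big)=Q(t)-Q(t+1).
\end{equation}
\end{ob}
Indeed, the left side equals $\langle s(t+1)-s(t+2),\,s(t)+s(t+3)\rangle$, which
expands to the right side. The second observation concerns a single bond.
\begin{ob}\label{gap}
Let $\mu>0$ and $|x|\neq\mu$. The function $v\mapsto vx-\mu|v|$ on $\{-1,0,1\}$
is maximal at $v=\sigma_\mu(x)$, and its other values are smaller by at least
$\big||x|-\mu\big|$.
\end{ob}
This is clear because the three values are $|x|-\mu$, $0$ and $-|x|-\mu$. The
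difference between the values at $v=u_e(t)$ and at $v=-u_e(t-3)$, for
$x=x_e(t)$, is
\begin{equation}\label{Gamma}
\Gamma_\mu(e,t)=\big(u_e(t)+u_e(t-3)\big)x_e(t)
-\mu\big(|u_e(t)|-|u_e(t-3)|\big).
\end{equation}
It vanishes unless $(e,t)$ is a defect. If $\theta$ is the threshold in force in
(\ref{bond}), then $\Gamma_{\theta-1/2}(e,t)\ge\frac12$ at every defect.

\subsection{Limit cycles without hysteresis}
\begin{satz}[Period six]\label{six}
Let $\lambda_1=\lambda_2$, let $G$ be any finite graph, and take any initial
state. Put $M=\|s(0)\|$. The orbit has at most $4M^2+17\delta^2$ defects with
$t\ge3$, and it reaches its limit cycle within $16M^2+68\delta^2+1$ steps. On the
cycle
\[
J(t+3)=-J(t),\qquad s(t)+s(t+3)=\mathrm{const},
\]
and the period is exactly $6$, unless the cycle is a fixed point with all bonds
off.
\end{satz}
\begin{proof}
Put $\mu=\lambda_1-\frac12$ and
$W(t)=\sum_e\big(u_e(t)x_e(t)-\mu|u_e(t)|\big)\ge0$. Define
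\[
H(t)=Q(t)-W(t)-W(t+1)-W(t+2).
\]
By (\ref{teleq}),
\begin{equation}\label{diss}
H(t)-H(t+1)=W(t+3)+\sum_e\big(u_e(t)x_e(t+3)+\mu|u_e(t)|\big)
=\sum_e\Gamma_\mu(e,t+3).
\end{equation}
So $H$ never increases, and each defect lowers it by at least $\frac12$.

Let $r=\|s(t+1)\|$. From $Q(t)=r^2+\langle g(t-1),g(t)\rangle$ we get
$|Q(t)-r^2|\le\delta^2$. Also $W(t')\le\delta\|s(t')\|$ by (\ref{parts}).
Therefore
\[
H(t)\ge r^2-3\delta r-3\delta^2\ge-\tfrac{21}{4}\delta^2,\qquad
H(0)\le(M+\delta)^2+\delta^2\le2M^2+3\delta^2 .
\]
This gives the bound on the number of defects. The limit cycle thus has none,
and Observation \ref{free} applies.

Suppose that the four times $\tau+2,\dots,\tau+5$ are free of defects. Then
$s(\tau+6)-s(\tau)=-\sum_{t=\tau-1}^{\tau+4}g(t)=0$ and $u(\tau+5)=u(\tau-1)$, so
the state at time $\tau$ recurs. Dividing the times $t\ge3$ into blocks of four,
we find such a $\tau\le1+4(4M^2+17\delta^2)$.
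\end{proof}
For the initial states of \cite{NR}, with $G=K_n$ and $|s_i(0)|\le k$, the
transient is at most $16nk^2+68n^3$. The same argument shows how the period
depends on the delay. The case $d=0$, $\lambda=1$ of the next result is the
theorem of \cite{LN}.

\begin{satz}[Arbitrary delay]\label{anyd}
For every $d\ge0$, every integer $\lambda\ge1$ and every finite graph, each
orbit of (\ref{delay}) is eventually periodic with period dividing $4d+2$. The
period $4d+2$ occurs on $K_2$ with $\lambda=1$.
\end{satz}
\begin{proof}
Put $u(t)=\sigma_\lambda(x(t))$, so that $g(t)=s(t+d)-s(t+d+1)$. With
$A_k(t)=\langle s(t),s(t+k)\rangle$ and $W$ as above, let
\[
Q(t)=\sum_{j=0}^{d}A_d(t+j)-\sum_{j=0}^{d-1}A_{d+1}(t+j),\qquad
H(t)=Q(t)-\sum_{j=0}^{2d}W(t+j).
\]
Expanding gives $Q(t)-Q(t+1)=\langle g(t),s(t)+s(t+2d+1)\rangle$. As in
(\ref{diss}), $H(t)-H(t+1)$ is at least half the number of bonds with
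$u_e(t+2d+1)\neq-u_e(t)$. The increments of $s$ are bounded, and $Q$ has one more
positive term than negative terms. Hence $H(t)=\|s(t)\|^2+O(\|s(t)\|+1)$ is
bounded below. Eventually $u(t+2d+1)=-u(t)$, and so $s(t+4d+2)=s(t)$. On $K_2$
take $x(t)=2d+1-2|t|$ for $|t|\le2d+1$, continued periodically.
\end{proof}

\subsection{Limit cycles with hysteresis}
For $h>0$ the function $H$ need not decrease, but Observation \ref{tele} still
holds. Fix a cycle of length $p$ and put $a_e(t)=|u_e(t)|$. For a binary word $w$
of length three, let $N_w$ count the pairs $(e,t)$ in one period with
$a_e(t)a_e(t+1)a_e(t+2)$ equal to $w$ as a word.

\begin{satz}[Defect balance]\label{balance}
For arbitrary thresholds, every cycle on every finite graph has the following
properties.
\begin{enumerate}
\item The number of defects per period is at most
$2h(N_{110}-N_{101})=2h(N_{100}-N_{010})$.
\item The cycle is free of defects if and only if its wiring $a(t)$ has period
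dividing $3$. This is the case, and hence $p\in\{1,6\}$, if $N_{110}=0$ or
$N_{100}=0$.
\item For every $r>0$, at most a fraction $h/(2r)$ of the $p|E|$ pairs $(e,t)$
are defects with $|x_e(t)|\ge\lambda_2+r$.
\end{enumerate}
\end{satz}
\begin{proof}
Summing (\ref{teleq}) over a period shows that $\sum_{e,t}\Gamma_\mu(e,t)=0$ for
every constant $\mu$. Now use for each pair the value
$\theta-\frac12=\lambda_2-\frac12-h\,a_e(t-1)$ instead. We obtain
\[
\tfrac12\,\#\{\text{defects}\}\le
h\sum_{e,t}a_e(t-1)\big(a_e(t)-a_e(t-3)\big)=h(N_{110}-N_{101}).
\]
Both $N_{110}+N_{010}$ and $N_{100}+N_{101}$ count the occurrences of $10$. This
proves 1, and 2 follows from the same formulas.

For 3 take $\mu=(\lambda_1+\lambda_2-1)/2$. If $\lambda_1\le|x_e(t)|<\lambda_2$,
then $u_e(t)$ is $0$ or $\sign x_e(t)$, whence
$\Gamma_\mu\ge-\big||x_e(t)|-\mu\big|\ge-h/2$. In all other cases
$u_e(t)=\sigma_\mu(x_e(t))$. Observation \ref{gap} then gives $\Gamma_\mu\ge0$,
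and $\Gamma_\mu\ge r$ at the defects in question. Since the total is zero, the
claim follows.
\end{proof}

All exceptional periods seen in \cite{NR} were multiples of six. This is not a
general rule.
\begin{ob}[Period seven]\label{seven}
There is a cycle of length $7$ on $K_7$ with $(\lambda_1,\lambda_2)=(4,6)$, and
one on the ring of seven sites with $(\lambda_1,\lambda_2)=(3,4)$.
\end{ob}
\begin{proof}
We use rotating waves $s_i(t)=f(i+t)$, $i\in\Z_7$ (compare the scalar
constructions in \cite{Seiler}). Call $a=i+t$ the slot of site $i$. The site law
requires slot $a$ to have outflow $f(a+1)-f(a+2)$. The bond now joining the slots
$\{a,b\}$ joined $\{a-1,b-1\}$ one step earlier.

On $K_7$ take $(f(0),\dots,f(6))=(8,6,2,0,1,4,7)$, and let the bonds that are on
be
\[
0\to2,\quad 0\to3,\quad 0\to4,\quad 1\to3,\quad 6\to3,\quad 6\to4,\quad
0\to5,\quad 1\to4 .
\]
The first six are the pairs with difference at least $6$. The pairs with
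difference $4$ or $5$ are $\{0,5\},\{1,4\},\{1,2\},\{2,6\},\{3,5\}$, and exactly
the first two of these were on one step earlier. So (\ref{bond}) holds. The
outflows are $(4,2,-1,-3,-3,-1,2)$, as required.

On the ring with bonds $(i,i+3)$ take $f=(4,3,1,0,0,2,4)$. Each bond sees
$x=(4,3,-1,-4,-4,-1,3)$ and responds with $u=(1,1,0,-1,-1,0,0)$. The outflows
$u(a)-u(a-3)$ are $(2,1,0,-2,-2,0,1)$, as required.
\end{proof}
In the second example $h=1$, and each bond contributes two defects and adds one
to $N_{110}-N_{101}$. The bound in part 1 of Theorem \ref{balance} is therefore
attained.

\subsection{Networks of type II}\label{sec:II}
Here long cycles exist with or without hysteresis.
\begin{satz}\label{typeII}
Let $q=6j+1\ge7$ and $\lambda_1\ge2q$. The type II network on $K_q$ has a cycle
of length $q$. For large $n$ and $\lambda_1\ge2n$ there are cycles on $K_n$ of
length at least $\exp(c\sqrt{n\ln n})$, with an absolute constant $c>0$.
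\end{satz}
\begin{proof}
Write $y^{[k]}$ for $k$ repetitions of $y$. Choose $f:\Z_q\to\Z$ whose decrements
$D(a)=f(a)-f(a+1)$, $a=0,\dots,6j$, are
\[
2^{[j]},\ 6^{[j]},\ 4,\ 2^{[j-1]},\ 0,\ (-2)^{[j-1]},\ -4,\ (-6)^{[j]},\
(-2)^{[j]} .
\]
Then $f$ is even and strictly decreasing on $0,\dots,3j$, and its range is
$10j+2<\lambda_1$. Put $s_i(t)=f(i+jt)$. Ties occur only between the slots $a$
and $-a$, $1\le a\le3j$. Since $f(a-j)>f(-a-j)$, such a bond inherits the
direction $a\to-a$. All bonds thus follow the order $0,1,-1,2,-2,\dots$, and the
outflows in this order are $q-1,q-3,\dots,1-q$. As a function of the slot, the
outflow has the decrements
\[
2,\ 4^{[3j-1]},\ 2,\ (-4)^{[3j]} .
\]
By the previous list these equal $D(a+j)-D(a+2j)$. At $a=0$ the outflow is
$6j=f(j)-f(2j)$. Hence it equals $f(a+j)-f(a+2j)$ for all $a$, which is the site
law. The unique maximum visits every site, so the period is $q$.

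Groups of sites whose charges stay at least $\lambda_2$ apart do not interact. We
may therefore combine coprime periods in the usual way (cf.\ \cite{Kiwi}). Take
one group for each prime $q\equiv1\bmod6$ up to $\sqrt{n\ln n}$, and isolate the
remaining sites. By the prime number theorem for arithmetic progressions, these
primes have sum $(\frac12+o(1))n$ and product
$\exp\big((\frac12+o(1))\sqrt{n\ln n}\big)$.
\end{proof}

\begin{res}
For type I without hysteresis the only periods are $1$ and $6$. With hysteresis
the same holds whenever the wiring is frozen. Any other period requires a bond
that switches off after two steps on, and a bond that stays off for two steps
after switching off.
\end{res}

\section{Universality}
We now ask how complicated the exceptional cycles of type I can be. The
difficulty is that on a complete graph no wiring can be prescribed, and sites
with very different charges always interact. Our idea is that hysteresis lets a
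bond remain on while its direction reverses. It then sends a unit of charge and
takes it back one step later, and this brief displacement can trigger another
bond.

\begin{defi}
A {\em threshold circuit} has nodes $1,\dots,N$, a set $\mathcal A$ of arcs
(loops allowed) and thresholds $\theta_i\in\{1,\dots,N\}$. Its state
$z(k)\in\{0,1\}^N$ evolves by the rule that $z_i(k+1)=1$ if and only if
$\sum_{(j,i)\in\mathcal A}z_j(k)\ge\theta_i$. Its size is $m=2N+|\mathcal A|$.
\end{defi}

\begin{satz}[Simulation]\label{univ}
Let $z(k)$ be an orbit of a threshold circuit of size $m$. Suppose that
$\lambda_1\ge100m^3$ and $\lambda_2-\lambda_1\ge100m^3$. Then for some
$n=O(\lambda_2^2)$ there are a state of the type I network on $K_n$ and bonds
$e_1,\dots,e_N$ such that
\[
J_{e_i}(6k)=z_i(k)\qquad\text{for all }k\ge0 .
\]
The limit cycle is exactly six times as long as that of $z$. The state has
charges $O(\lambda_2^2)$ and is computable in time polynomial in $\lambda_2$.
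\end{satz}
\begin{proof}
We first work with the thresholds $\ell_j=\lceil\lambda_j/2\rceil$ and allow
sites to have positive masses in $\frac12\Z$. The outflow of $v$ is then
$\sum_w\text{mass}(w)\,u_{vw}$. Masses are $1$ unless stated otherwise, and they
are removed in Step 5.

Call a sequence \textit{antiperiodic} if it changes sign under $t\mapsto t+3$. An
antiperiodic charge with the values $X,Y,Z$ at times $0,2,4$ runs through
$(X,-Z,Y,-X,Z,-Y)$. Together with an antiperiodic outflow, it satisfies
(\ref{site}) if and only if
\begin{equation}\label{crit}
\text{outflow}=\text{charge}-(X+Y+Z)\quad\text{at even times.}
\end{equation}

\medskip\noindent\textit{Step 1: the core.}
The core has $m$ sites in three layers $V_0,V_1,V_2$, of sizes $m_0,m_1,m_2$,
with indices modulo $3$. Each site has two labels, a threshold and a bit:
\[
\begin{array}{c|c|cccc}
\text{layer}&\text{one site }v\text{ for each}&\inl(v)&\outl(v)&\theta_v&z_v\\
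\hline
V_0&\text{node }i&Ni&i&\theta_i&z_i\\
V_1&\text{node }i&i&i&1&z_i\\
V_2&\text{arc }(j,i)&j&Ni&1&z_j
\end{array}
\]
Within a layer, $\inl(v)+\outl(v)$ determines $v$, and $\outl(v)$ determines
$\theta_v$. For $v\in V_l$ and $w\in V_{l+1}$ put
\[
\beta_{vw}=\mathbf 1[\outl(v)>\inl(w)],\qquad
\varepsilon_{vw}(k)=z_v(k)\,\mathbf 1[\outl(v)=\inl(w)],
\]
with the convention $z(-1)=0$. Let $n_v^+=\sum_{w\in V_{l+1}}\beta_{vw}$ and
$n_v^-=\sum_{w\in V_{l-1}}\beta_{wv}$. Set $L=10m$, $\eta=7m^3$ and
$\omega=\ell_2-3\eta$. By hypothesis, $\ell_1\ge5\eta$ and
$\ell_2-\ell_1\ge5\eta$. Define the \textit{base values}
\[
X_v=\ell_1-\theta_v+L\outl(v),\qquad Z_v=L\inl(v),\qquad
Y_v=\ell_1-\omega-n_v^+-X_v-Z_v .
\]
A site $v\in V_l$ has the local time $\tau=t-2l$. For $\tau=6k,\dots,6k+5$ we
prescribe its charge $y_v$ and its bonds to $w\in V_{l+1}$ as
\begin{align}
y_v&=\big(X_v+\xi_v(k),\ -Z_v,\ Y_v-\xi'_v(k),\ -X_v,\ Z_v,\ -Y_v\big),
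\label{corey}\\
u_{vw}&=\big(\beta_{vw}+\varepsilon_{vw}(k),\ -\beta_{vw}-\varepsilon_{vw}(k),\
-1,\ -\beta_{vw},\ \beta_{vw},\ 1\big).\label{coreu}
\end{align}
Here $\xi'_v(k)=\sum_w\varepsilon_{vw}(k)$ and
$\xi_v(k)=\sum_w\varepsilon_{wv}(k')$, where $k'=k-1$ for $l=0$ and $k'=k$
otherwise. Both lie in $[0,m]$. Bonds within a layer are off.

We check the bond law for $t\ge1$. The labels are at most $m^2/4$, so the entries
of (\ref{corey}) are within $\eta$ of $(\ell_1,0,-\omega,-\ell_1,0,\omega)$.
Differences within a layer are thus below $\ell_1$. For $w\in V_{l+1}$ the local
time is $\tau-2$, so $y_v-y_w$ is within $2\eta$ of
\[
(\ell_1,\ -\omega,\ -\ell_1-\omega,\ -\ell_1,\ \omega,\ \ell_1+\omega).
\]
At $\tau\equiv2,5$ the modulus of the difference is at least $\ell_2$, and the
bond is on. At $\tau\equiv1,4$ it lies in $[\ell_1,\ell_2)$, and the bond is on
exactly if it was on before. At $\tau\equiv0,3$ the threshold is $\ell_1$. At
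$\tau\equiv3$ the difference is $-(X_v-Z_w)$, which gives $-\beta_{vw}$. At
$\tau=6k$ it is
\[
\ell_1+L\big(\outl(v)-\inl(w)\big)+\xi_v(k)-\theta_v .
\]
For unequal labels this gives $\beta_{vw}$. For equal labels it gives
$\mathbf 1[\xi_v(k)\ge\theta_v]$, which is $z_v(k)$. Indeed, in $V_1$ and $V_2$ we
have $\xi_v(k)=z_v(k)$, while for node $i$ in $V_0$ we have
$\xi_v(k)=\sum_{(j,i)\in\mathcal A}z_j(k-1)$. This proves (\ref{coreu}).

In the site law, the terms $\pm\varepsilon_{vw}(k)$ lower $v$ and raise $w$ at the
single time $\tau=6k+2$. They account exactly for $\xi'$ and $\xi$. What remains
of (\ref{corey}) and (\ref{coreu}) is antiperiodic, and its outflow from $v$ at
$\tau\equiv0,2,4$ is
\[
n_v^++m_{l-1},\qquad -m_{l+1}-n_v^-,\qquad n_v^+-n_v^- .
\]
By (\ref{crit}), the site law holds if we supply an additional antiperiodic
outflow whose values at these times are
\begin{equation}\label{F}
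F=\omega-\ell_1+
\begin{cases}
X_v-m_{l-1},&\tau\equiv0,\\
Y_v+n_v^++n_v^-+m_{l+1},&\tau\equiv2,\\
Z_v+n_v^-,&\tau\equiv4.
\end{cases}
\end{equation}

\medskip\noindent\textit{Step 2: the posts.}
Fix $\psi\in\{0,2,4\}$. At times $t\equiv\psi\pmod6$ one layer is near its
$X$-values, one near its $Y$-values and one near its $Z$-values. Distinct base
values among these differ by at least $8m$. Equal base values occur only among
the $X$'s or among the $Z$'s, and they give equal $F$. The corrections to the base
values in (\ref{F}) lie in $[-m,2m]$. Hence $F$ is an increasing function $F(c)$
of the base value $c$.

A \textit{post} of phase $\psi$ and position $r$ will be a site that contributes
$\sigma_{\ell_1}(y_v-r)$ to the outflow of $v$ at times $t\equiv\psi$, and
$\sigma_{\ell_1}(y_v+r)$ at times $t\equiv\psi+3$. For consecutive base values
$c<c'$ we take $F(c')-F(c)$ posts at
\[
r=c+m+1-\ell_1\ \text{ if $c$ is a $Y$-value},\qquad
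r=c+m+\ell_1\ \text{ otherwise}.
\]
For every $y$ within $m$ of a base value, $\sigma_{\ell_1}(y-r)$ equals
$\mathbf 1[y>c+m]$ in the first case and $\mathbf 1[y>c+m]-1$ in the second. (The
other jump of $\sigma_{\ell_1}$ lies outside the range of the core.) These posts
produce $F$ up to an additive constant, which we correct with posts at
$\pm2\ell_2$. No bond to a post is affected by $\xi$ or $\xi'$, and the
contributions at times $\psi+3$ are the negatives of those at times $\psi$. The
three phases together use $\nu=O(\ell_2)$ posts, all with $|r|\le2\ell_2$.

\medskip\noindent\textit{Step 3: the cells.}
The posts must obey the law too. Put $B=\ell_2+m+\nu$, $U=100B$ and
$R=20(\nu+1)U$. Let $P(t)$ be antiperiodic with the values $R$, $R+U$, $-2R-U$ at
times $0,2,4$. The true charge of a core site will be $P(t)+y_v(t)$.

Number the posts $i=1,\dots,\nu$. Suppose post $i$ has phase $\psi$ and position
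$r$. Let $\gamma$ be the sum of $\sigma_{\ell_1}(r-y)$, where $y$ runs over the
values $y_v$ at a time $t\equiv\psi$ and over the positions of the other posts of
this phase. By Step 2 it does not depend on the chosen time. Put
\[
C_i=R+3iU,\qquad C_i'=-P(\psi)-C_i+\gamma-2r .
\]
The post gets the antiperiodic charge whose values at times $\psi,\psi+2,\psi+4$
are
\[
P(\psi)+r,\qquad C_i+r-\gamma,\qquad C_i'+r-\gamma .
\]
These values have sum $r-\gamma$. By (\ref{crit}), the post needs the outflows
$P(\psi)+\gamma$, $C_i$ and $C_i'$.

At each time the sites now fall into \textit{cells}. One cell, with center
$P(t)$, contains the core and the posts with $\psi\equiv t\pmod3$. Every other
post is alone in a cell with center $\pm C_i$ or $\pm C_i'$. Each cell has at most
$B$ sites, all within $2B$ of its center.

Up to errors of at most $4B$, the moduli of the centers are $R$, $R+U$, $2R+U$,
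the numbers $R+3iU$, and for each $i$ one of $2R+3iU$, $2R+(3i+1)U$,
$R-(3i-1)U$. These are distinct multiples of $U$. So the true moduli
$a_1<\dots<a_\kappa$ satisfy
\[
a_{j+1}-a_j\ge92B,\qquad a_1\ge0.85R,\qquad a_\kappa\le2.15R .
\]
Bonds between different cells are always on. When a post joins the core, it was
alone one step earlier, so its bonds do have the threshold $\ell_1$ assumed in
Step 2. Since $P(0)+P(2)+P(4)=0$, all site laws now reduce to one condition:
\begin{quote}
$(*)$ The outflow of each site to the sites outside its cell equals the center of
the cell.
\end{quote}

\noindent\textit{Step 4: the fillers.}
Add five copies of the core and its posts, with $z\equiv0$, shifted in time by
$1,\dots,5$. At every time there is then exactly one cell at $a_j$ and one at
$-a_j$, of a common size $\mu_j\le B$ that does not depend on time. Define
\[
\varphi_j=\tfrac12(a_{j+1}-a_j-\mu_j-\mu_{j+1})\quad(j<\kappa),\qquad
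\varphi_\kappa=a_1-\mu_1-\sum_{j<\kappa}\varphi_j ,
\]
and $b_j=a_j+\mu_j+\varphi_j$. All $\varphi_j$ lie in $\frac12\Z$ and are at least
$45B$. For the last one this follows from
$\varphi_\kappa\ge\frac12(3a_1-a_\kappa)-B\ge0.2R-B$.

For each $j$ add three sites of mass $\varphi_j$. Their charges are antiperiodic,
and their values at times $0,2,4$ are the three cyclic permutations of
$(b_j,-b_j,0)$. At every time they put the mass $\varphi_j$ at each of $b_j$,
$-b_j$ and $0$. The whole system thus consists of groups at
\[
0<a_1<b_1<a_2<\dots<a_\kappa<b_\kappa
\]
and at the negatives of these points, with symmetric masses. Different groups are
more than $\ell_2$ apart. The outflow of a site to the other groups is therefore
the mass below its group minus the mass above.

This difference is $0$ at the origin and $\sum_j\varphi_j+\mu_1=a_1$ at $a_1$. From
one group to the next it grows by the sum of the two masses, which by
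construction is the distance between the two groups. It thus equals the position
of the group throughout. This is $(*)$ for the cells and (\ref{crit}) for the
fillers.

\medskip\noindent\textit{Step 5: removing the masses.}
Replace each site by twice as many copies as its mass, and double all charges.
Bonds between copies of one site are off, and all other bonds are inherited.
Outflows double, so (\ref{site}) persists. The bond law persists with the
thresholds $\lambda_j$. Indeed, differences $x$ within a group are integers, for
which $|2x|\ge\lambda_j$ is equivalent to $|x|\ge\ell_j$, and bonds between groups
remain on. The number of sites is
\[
n=12(m+\nu)+6\sum_j\varphi_j=O(R)=O(\lambda_2^2).
\]

Take $(s(1),u(0))$ as the initial state. Let $e_i$ lead from a copy of node $i$ in
$V_0$ to a copy of node $i$ in $V_1$. Then (\ref{coreu}) gives
$J_{e_i}(6k)=z_i(k)$. The fillers have period exactly $6$, and the whole state is
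determined by $t\bmod6$ and two consecutive values of $z$. This gives the length
of the limit cycle.
\end{proof}

The parameter scans in \cite{NR} keep the ratio $\rho=\lambda_2/\lambda_1$ fixed
at $1.2$. In terms of this ratio we obtain a dichotomy. By \textit{prediction} we
mean deciding whether $J_e(T)\neq0$, given $\lambda_1$ and a state on $K_n$ in
unary, a bond $e$, and a time $T$ in binary.

\begin{cor}[Dichotomy]\label{dich}
Fix a rational $\rho\ge1$, and consider the type I networks on complete graphs
with $\lambda_2=\rho\lambda_1$. If $\rho=1$, the only cycle lengths are $1$ and
$6$, and prediction takes polynomial time. If $\rho>1$, then
\begin{enumerate}
\item every positive multiple of $6$ is a cycle length;
\item for some $c=c(\rho)>0$ and infinitely many $n$, there is a cycle on $K_n$ of
length at least $\exp(c\,n^{1/6})$;
\item prediction is PSPACE-complete.
\end{enumerate}
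\end{cor}
\begin{proof}
The case $\rho=1$ follows from Theorem \ref{six}. For $\rho>1$ we can apply
Theorem \ref{univ} with $\lambda_1=O(m^3)$, so that $m\le n=O(m^6)$. A single $1$
moving around a directed ring of $N$ nodes gives the length $6N$.

For 2 and 3 we use the standard reduction to iterated monotone circuits
\cite{Gold,GMST}. Given a Boolean circuit from $\{0,1\}^r$ to itself, carry each
wire together with its complement, so that only AND and OR gates are needed. Pad
the circuit into layers and feed the outputs back to the inputs. The result is a
threshold circuit. Started with the data in the first layer and zeros elsewhere,
it performs one iteration per passage through the layers.

Multiplication by a primitive element $\alpha$ of the field with $2^r$ elements
has an orbit of length $2^r-1$. In the basis $1,\alpha,\dots,\alpha^{r-1}$, each
output bit is the sum of at most two input bits. Hence $m=O(r)$, which proves 2.

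One step of a Turing machine with polynomial space is a circuit of polynomial
size. Make the halting states absorbing and read the acceptance bit after
exponentially many iterations. This gives PSPACE-hardness. Prediction lies in
PSPACE because a charge changes by less than $n$ per step.
\end{proof}

\section{Discussion}
Nowotny and Requardt conjectured that their short cycles come from the feedback
between sites and bonds. Theorems \ref{six} and \ref{anyd} identify the features
of that feedback which are responsible. Transport conserves charge, the response
of a bond is odd and monotone, and it arrives one step late. The number six is
the value of $4d+2$ at $d=1$, whatever the graph and the initial state.

Hysteresis is the only source of other periods in type I. Theorem \ref{balance}
limits its effect on every cycle. For fixed thresholds, defects with charge
differences of order $n$, the typical scale reported in \cite{NR}, make up a
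fraction $O(1/n)$ of all pairs $(e,t)$. By Corollary \ref{dich}, however, the
period itself has no polynomial bound at any fixed ratio $\rho>1$. By Observation
\ref{seven}, a period in the presence of hysteresis need not be a multiple of six.

Our long cycles start from specially prepared states, and their thresholds grow
with the size of the network. We have not determined the probability of period
exactly six for random initial states with hysteresis, nor the typical cycle
length for type II. Both questions remain open.

\end{document}
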